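\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\sphere{S^{n-1}}
\def\Ko{\mathcal{K}_{(o)}^{n,1}}
\def\T{\mathrm{T}}
\def\tr{\operatorname{tr}}
\def\Ent{\operatorname{Ent}}
\def\vv{\mathrm{v}}

\begin{document}
\title{Reverse inequalities for the Orlicz projection bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subset\R^n$ be a convex body with centroid at the origin, and let $\Pi_\Phi^{m,*}K$ be the polar of its $m$th order Orlicz projection body. The Orlicz-Petty projection inequality bounds the size of this body from above, and ellipsoids are extremal. In this paper, we prove lower bounds for which simplices are extremal. No symmetry of $K$ is assumed. The main result is a sharp pointwise inequality for the Orlicz function $-\log(1-t)-t$. Its second order form states that the polar $L_2$ projection body contains the Legendre ellipsoid, with equality only for simplices. This is the sharp reverse of the Cram\'er-Rao inclusion of Lutwak, Yang and Zhang. It yields sharp bounds for a class of $m$th order Orlicz projection bodies. In particular, if $K$ has identity covariance matrix, then every hyperplane projection of $K$ has volume at most $\frac{n}{2\sqrt{n+2}}V_n(K)$. This improves the classical bound by the factor $\sqrt n$, and is attained in every odd dimension.

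We also study the volume when $\Phi(t)=|t|^p$ and $1<p\le2$. We prove an $L_p$ Zhang projection inequality, in which the simplex is the minimizer up to the factor $\sqrt e$ in every dimension. For the analogous body in $\R^{n+1}$ which records dilations as well as translations, simplices are the only minimizers.
\end{abstract}

\section{Introduction}\label{introduction}

Among convex bodies of given volume, the volume of the polar projection body is largest for ellipsoids, by Petty's inequality, and smallest for simplices, by Zhang's inequality \cite{Zhang}. The first of these results has been extended very far. Lutwak, Yang and Zhang proved its $L_p$ and Orlicz versions \cite{LYZ-Lp,LYZ-Orlicz}. Haddad, Langharst, Putterman, Roysdon and Ye proved its higher-order versions \cite{HLPRY1,HLPRY2}, and Zhou, Ye and Zhang \cite{ZYZ} combined the two extensions. Much less is known about the second result, to which symmetrization does not apply.

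We use the notation of \cite{ZYZ}, and assume $n\geq2$. The space $\R^n$ is identified with the space $M_{n,1}(\R)$ of $n\times1$ matrices, and $\Ko$ is the set of convex bodies in it having the origin $o$ as an interior point. For $K\in\Ko$, let $dV_K=h_K\,dS_K/(nV_n(K))$ be its cone-volume probability measure. Let $\mathcal C$ consist of the convex functions $\Phi:M_{1,m}(\R)\to[0,\infty)$ with $\Phi(o)=0$ and $\Phi(z)+\Phi(-z)>0$ for $z\ne o$. The $m$th order Orlicz projection body of $K$ is given by
\begin{align}\label{def-body}
h_{\Pi_\Phi^mK}(\pmb x)=\inf\left\{\lambda>0:\int_{\sphere}\Phi\Big(\frac{u^\T\pmb x}{\lambda h_K(u)}\Big)dV_K(u)\le1\right\},\qquad \pmb x\in M_{n,m}(\R),
\end{align}
and $\Pi_\Phi^{m,*}K$ is its polar body. By \cite{ZYZ}, origin-symmetric ellipsoids maximize
$$\Gamma_\Phi(K)=\frac{V_{nm}(\Pi_\Phi^{m,*}K)}{V_n(K)^m}.$$
When $m=1$ and $\Phi(t)=|t|^p$, we write $\Gamma_p(K)$ for this ratio, and
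$$\Pi_p^*K=\left\{x\in\R^n:\int_{\sphere}\Big|\frac{x\cdot u}{h_K(u)}\Big|^p dV_K(u)\le1\right\}.$$

We ask how small these bodies can be. For $p>1$ there is no positive lower bound for $\Gamma_p(K)$ if the origin may approach the boundary of $K$, as observed in \cite{HLPRY2}. We therefore assume that $K$ is \emph{centered}, that is, its centroid is $o$. The question can be asked for inclusions and for volumes.

We begin with inclusions. Let $\Sigma_K$ be the covariance matrix of the uniform probability measure on $K$, and let
$$E_K=\{x\in\R^n: x^\T\Sigma_K^{-1}x\le n+2\}$$
be the Legendre ellipsoid. For centered $K$ one has
\begin{align}\label{known}
\tfrac1{\sqrt n}E_K\subseteq K\cap(-K)\subseteq\Pi_2^*K\subseteq\sqrt n\,E_K.
\end{align}
The last inclusion is the Cram\'er-Rao inclusion of Lutwak, Yang and Zhang \cite{LYZ-CR}, and it is an equality only for ellipsoids. The first is due to Kannan, Lov\'asz and Simonovits \cite{KLS}, and it gives the best inner ellipsoid of this form for $\Pi_2^*K$ that we know of. Our main theorem removes the factor $1/\sqrt n$. It follows from a nonlinear inequality. Put $\psi(t)=-\log(1-t)-t$ for $t<1$, and
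$$\beta_K(x)=\frac1{n+1}\log\frac{V_n(K)}{\min_\eta V_n\big(((K-x)^*-\eta)^*\big)}\qquad\text{for } x\in\operatorname{int}K,$$
where $\eta$ ranges over the interior of $(K-x)^*$. Up to normalization, $\beta_K$ is the entropic barrier \cite{BE} of the cone over $K$, restricted to $K$.

\vskip2mm\noindent{\bf Theorem \ref{main}.} {\em Let $K\in\Ko$ be centered. Then
$$\int_{\sphere}\psi\Big(\frac{x\cdot u}{h_K(u)}\Big)dV_K(u)\le\beta_K(x)\quad\text{for all }x\in\operatorname{int}K,
\qquad\text{and}\qquad E_K\subseteq\Pi_2^*K.$$
Equality for all $x$ in the first statement, and equality in the second, each hold if and only if $K$ is a simplex.}
\vskip2mm

Corollary \ref{higher-order} transfers this to $\Pi_\Phi^mK$ for every $m$ and every $\Phi$ dominated by a concave function of $|z|^2$. The case of the classical projection body reads
\begin{align}\label{shadow}
V_{n-1}(P_{\theta^\perp}K)\le\frac{n}{2\sqrt{n+2}}\,V_n(K)\qquad\text{if }\Sigma_K=I_n\text{ and }\theta\in\sphere.
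\end{align}
The bound supplied by \eqref{known} is $\sqrt n$ times larger. The regular simplex attains \eqref{shadow} when $n$ is odd, and the diagonal projection of the cube has order $\sqrt n$ for all $n$.

We turn to volumes. Sharp lower bounds for $\Gamma_p$ with simplices as extremal bodies are known for $p=1$ \cite{Zhang} and for $p=2$ \cite{LYZ-ellipsoid,SW}. For symmetric bodies and $p=1$, Li and Huang \cite{LH} recently showed that parallelotopes are the minimizers. We treat non-symmetric bodies for $1<p\le 2$. The body $\Pi_p^*K$ is the section $r=0$ of
$$\widehat\Pi_p^*K=\left\{(x,r)\in\R^n\times\R:\int_{\sphere}\Big|\frac{x\cdot u}{h_K(u)}+r\Big|^p dV_K(u)\le1\right\},$$
which measures the relative change of $h_K$ under translations and dilations together. Let $\Delta$ be a centered simplex in $\R^n$, and let $B_p^d$ be the unit ball of $\ell_p^d$.

\vskip2mm\noindent{\bf Theorem \ref{volume}.} {\em Let $1<p\le2$ and let $K\in\Ko$ be centered. Then
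$$\frac{V_{n+1}(\widehat\Pi_p^*K)}{V_n(K)}\geq\frac{V_{n+1}(\widehat\Pi_p^*\Delta)}{V_n(\Delta)},$$
with equality if and only if $K$ is a simplex. Moreover,}
$$\Gamma_p(K)\geq e^{-n}n^{n/p}V_n(B_p^n)\geq e^{-1/2}\,\Gamma_p(\Delta).$$

We have not been able to remove the factor $e^{-1/2}$, and we prove no volume bound for $p>2$ or for general $\Phi$. As $p\to\infty$, the question becomes the classical one of minimizing $V_n(K\cap(-K))/V_n(K)$.

Theorem \ref{main} is proved by applying a logarithmic Brunn-Minkowski inequality to the cone over $K$ and a translate of this cone. The inequality for symmetric bodies was conjectured in \cite{BLYZ} and proved by OpenAI \cite{OAI}. The method of Section \ref{sec-concavity}, an integral inequality in moment map coordinates, is the one we recall from \cite{OAI}, and we claim no credit for it. We reconstruct it in full because we need it without symmetry and for unbounded sets. It also gives the logarithmic Minkowski inequality for centered bodies conjectured in \cite{BK}, a consequence which may well have been noticed by others. The proof of Theorem \ref{volume} is independent of this. It uses Gaussian mixtures and monotonicity in $p$, both familiar from the study of sections of $B_p^d$ \cite{ENT,MP}.

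Section \ref{notation} collects the background. Section \ref{sec-concavity} proves the concavity property behind Theorem \ref{main}. Theorem \ref{main} and its higher-order consequences are proved in Section \ref{sec-pointwise}, and Theorem \ref{volume} in Section \ref{sec-volume}.

\section{Preliminaries and notations}\label{notation}

Our reference for convex bodies is \cite{Schneider}. We write $V_d$ for volume in $\R^d$, and $h_L$, $S_L$ and $L^*$ for the support function, surface area measure and polar body of a convex body $L$. The orthogonal projection onto $\theta^\perp$ is $P_{\theta^\perp}$. For a matrix, $|\cdot|$ is the Hilbert-Schmidt norm. The measure $S_L$ depends weakly continuously on $L$ and has barycenter $o$. Conversely, by Minkowski's existence theorem, a finite Borel measure on $S^{d-1}$ with barycenter $o$ whose support spans $\R^d$ is a surface area measure. Minkowski's first inequality states that
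\begin{align}\label{minkowski}
V_d(L)^{d-1}V_d(L')\le\Big(\frac1d\int_{S^{d-1}}h_{L'}\,dS_L\Big)^d.
\end{align}
The classical projection body is defined by $h_{\Pi L}(x)=\frac12\int|x\cdot u|\,dS_L(u)$, which equals $V_{d-1}(P_{x^\perp}L)$ for unit $x$. Zhang's inequality \cite{Zhang} is
\begin{align}\label{zhang}
V_d(L)^{d-1}V_d\big((\Pi L)^*\big)\geq\binom{2d}{d}d^{-d}.
\end{align}
For $L\in\Ko$ and $\eta\in\operatorname{int}L^*$, the substitution $y=z/(1-\eta\cdot z)$ gives
\begin{align}\label{projective}
V_n\big((L^*-\eta)^*\big)=\int_L(1-\eta\cdot z)^{-n-1}dz.
\end{align}
The minimum over $\eta$ is attained at the Santal\'o point of $L^*$, and depends continuously on $L$.

Let $L\subset\R^d$ be a closed convex set which contains no line and has $o$ in its interior. Define
$$\vv(L)=\inf_{\xi\in\R^d}\int_Le^{\xi\cdot x}dx\in(0,\infty).$$
This quantity increases with $L$. The integral is convex in $\xi$, and its gradient at $\xi=o$ is $\int_Lx\,dx$ when $L$ is bounded. Hence $\vv(L)=V_d(L)$ for a centered convex body $L$.

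The entropy of a random vector $X$ with density $f$ is $\Ent(X)=-\E\log f(X)$. We shall twice use the following classical criterion \cite{KN}.

\begin{lemma}\label{crossing}
Let $g$ and $g_0$ be probability densities on $[0,\infty)$ with the same finite mean, and suppose that $\{g>g_0\}$ is an interval. Let $\omega$ be continuous and strictly convex on $[0,\infty)$, and integrable for both densities. Then $\int\omega g\le\int\omega g_0$, with equality only if $g=g_0$ almost everywhere.
\end{lemma}
\begin{proof}
Suppose that $g$ and $g_0$ differ on a set of positive measure, so that the interval has endpoints $a<b$. If $b=\infty$, then $(t-a)(g-g_0)$ would be nonnegative with positive integral, contradicting the equality of the means. So $b<\infty$. Let $\ell$ be the affine function which agrees with $\omega$ at $a$ and $b$. Then $(\omega-\ell)(g-g_0)\le0$, strictly on $(a,b)$, while $\int\ell\,(g-g_0)=0$.
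\end{proof}

\section{Logarithmic concavity without symmetry}\label{sec-concavity}

In this section, we prove that $\log\vv$ is a concave function of the logarithms of the support numbers of a polyhedron.

Let $W$ be a smooth function on $\R^d$ with $\nabla^2W\geq\varepsilon I_d$ for some $\varepsilon>0$, such that $d\mu=e^{-W}dx$ is a probability measure with barycenter $o$. We use the following known fact. There is a smooth convex function $\phi$ on $\R^d$ such that $\nabla\phi$ is a diffeomorphism of $\R^d$ carrying $e^{-\phi(z)}dz$ to $\mu$, and
$$0<\nabla^2\phi\le\varepsilon^{-1}I_d.$$
The existence of $\phi$ is due to Cordero-Erausquin and Klartag \cite{CEK}. The upper bound is in Fathi \cite[Section 2]{Fathi}, building on \cite{Klartag}. Smoothness follows from the regularity theory \cite{Caffarelli} for the equation $\det\nabla^2\phi=e^{W(\nabla\phi)-\phi}$.

Put $\tau(x)=\nabla^2\phi(z)$, where $x=\nabla\phi(z)$. Up to the end of Lemma \ref{tensor}, repeated indices are summed. Let $\partial_k=\partial/\partial x_k$. The operators $D_i=\tau_{ij}\partial_j=\partial/\partial z_i$ commute, and $C_{ijk}=D_k\tau_{ij}$ is symmetric in all its indices. The formal adjoint of $\partial_k$ in $L^2(\mu)$ is $\partial_k^*=(\partial_kW)-\partial_k$. Integration by parts in $z$ gives $\int x_ig\,d\mu=\int D_ig\,d\mu$ for $g\in C_c^\infty$. Thus
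\begin{align}\label{stein}
\partial_k^*\tau_{ik}=x_i,\qquad \partial_l\partial_k^*=\partial_k^*\partial_l+\partial_{kl}W.
\end{align}
The operator
$$Ag=\partial_k^*(\tau_{ik}\partial_ig)=x\cdot\nabla g-\tr(\tau\nabla^2g)$$
is elliptic, and symmetric on $C_c^\infty\subset L^2(\mu)$. For a smooth function $g$, set
$$G=\nabla^2g,\qquad B=\tau G\tau,\qquad Y=\tau\nabla(Ag-g).$$
Then
\begin{align}\label{div}
\partial_k^*B_{ik}=Y_i,\qquad\partial_i^*Y_i=A(A-1)g.
\end{align}
The second identity is the definition of $A$. Both sides of the first are equal to
$$\tau_{ia}G_{ab}x_b-C_{iab}G_{ab}-\tau_{ia}\tau_{bk}\partial_{abk}g.$$

\begin{lemma}\label{tensor}
For $g\in C_c^\infty(\R^d)$ and $f=A(A-1)g$,
$$\int f^2d\mu\geq\int\Big(Y^\T\nabla^2W\,Y+\tr(\nabla^2W\,B\tau^{-1}B)\Big)d\mu.$$
\end{lemma}
\begin{proof}
Let $N_{li}=\partial_lY_i$ and $M=G\tau$, and put $\mathcal I=\int\tr(\nabla^2W\,B\tau^{-1}B)\,d\mu$. By \eqref{stein} and \eqref{div},
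$$\int f^2d\mu=\int\big(Y^\T\nabla^2W\,Y+\tr N^2\big)d\mu.$$
So we must show that $\int\tr N^2d\mu\geq\mathcal I$. The matrices $\tau N=(D_kD_i(Ag-g))_{k,i}$ and $\tau M=B$ are symmetric. Hence $N-M$ has real eigenvalues, and
\begin{align}\label{square}
\tr N^2\geq2\tr(NM)-\tr M^2.
\end{align}
Differentiating the first identities in \eqref{div} and \eqref{stein}, one gets
$$N_{li}=(\partial_{kl}W)B_{ik}+\partial_k^*\partial_lB_{ik},\qquad
\delta_{li}=(\partial_{kl}W)\tau_{ik}+\partial_k^*\partial_l\tau_{ik}.$$
Multiply these by $M_{il}$ and $(M^2)_{il}$, respectively, and integrate. Since $BM=\tau M^2=B\tau^{-1}B$,
$$\int\tr(NM)\,d\mu=\mathcal I+\int\partial_lB_{ik}\,\partial_kM_{il}\,d\mu,\qquad
\int\tr M^2d\mu=\mathcal I+\int\partial_l\tau_{ik}\,\partial_k(M^2)_{il}\,d\mu.$$
In view of \eqref{square}, it remains to prove that
$$R=2\,\partial_lB_{ik}\,\partial_kM_{il}-\partial_l\tau_{ik}\,\partial_k(M^2)_{il}\geq0.$$

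Under linear changes of $x$, the tensors $\tau$, $B$ and $C$ are contravariant, $G$ is covariant, and $R$ is a full contraction. We may therefore assume that $\tau=I_d$ at the point considered, so that $\partial_k\tau_{ij}=C_{ijk}$ there. Put
$$S_{ikl}=G_{ia}C_{akl},\qquad T_{ikl}=\partial_kM_{il}=\partial_{ikl}g+S_{ikl}.$$
Both are symmetric in $k$ and $l$. Moreover,
$$\partial_lB_{ik}=S_{kil}+T_{ikl},\qquad \partial_k(M^2)_{il}=T_{ika}G_{al}+G_{ia}T_{akl}.$$
As $S_{kil}-S_{ikl}=T_{kil}-T_{ikl}$, it follows that
\begin{align*}
R&=2(S_{kil}+T_{ikl})T_{ikl}-(S_{kil}+S_{ikl})T_{ikl}\\
&=(T_{ikl}+T_{kil})T_{ikl}=\frac12\sum_{i,k,l}(T_{ikl}+T_{kil})^2\geq0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{density}
If $f\in L^2(\mu)$ is orthogonal to $A(A-1)g$ for every $g\in C_c^\infty(\R^d)$, then $f$ is affine.
\end{lemma}
\begin{proof}
By elliptic regularity, $f$ is smooth, and $F=Af$ satisfies $AF=F$. Write $|\zeta|_\tau^2=\zeta^\T\tau\zeta$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. Since $\tau$ is bounded, there is a sequence of cutoffs $\chi\in C_c^\infty$ with $0\le\chi\le1$, tending to $1$ pointwise, for which $\kappa=\sup|\nabla\chi|_\tau\le1$ and $\kappa\to0$. Put
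$$a=\|\chi^2F\|,\qquad b=\big\|\chi|\nabla f|_\tau\big\|,\qquad c=\big\|\chi^3|\nabla F|_\tau\big\|.$$
Test $Af=F$ against $\chi^4F$ and $\chi^2f$, and test $AF=F$ against $\chi^6F$. This gives
$$a^2\le bc+4ab,\qquad b^2\le\|f\|(a+2b),\qquad c^2\le a^2+6ac.$$
Hence $c\le7a$, $a\le11b$ and $b\le13\|f\|$. By Fatou's lemma, $F$ and $|\nabla F|_\tau$ belong to $L^2(\mu)$.

Apply \eqref{div} to $g=F$, for which $Y=o$. Testing $\partial_k^*B_{ik}=0$ against $\chi^2\partial_iF$ and summing, one gets
$$\big\|\chi|\tau^{1/2}\nabla^2F\,\tau^{1/2}|\big\|\le2\kappa\big\||\nabla F|_\tau\big\|\to0.$$
So $F$ is affine. Finally, testing $A(f-F)=0$ against $\chi^2(f-F)$ gives
$$\big\|\chi|\nabla(f-F)|_\tau\big\|\le2\kappa\|f-F\|\to0.$$
Thus $f-F$ is constant.
\end{proof}

Lemma \ref{density} leaves the linear functions uncontrolled. The infimum over $\xi$ in the definition of $\vv$ removes exactly these functions.

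\begin{proposition}\label{concavity}
Let $v_1,\dots,v_N$ span $\R^d$, and let $P(a)=\{x:x\cdot v_i\le a_i\text{ for all }i\}$. Then
$(b_1,\dots,b_N)\mapsto\log\vv\big(P(e^{b_1},\dots,e^{b_N})\big)$ is concave on $\R^N$.
\end{proposition}
\begin{proof}
Assume first that the sets $P(a)$ are bounded. After rescaling the $v_i$, it is enough to consider a line $s\mapsto sb$ through the origin of $\R^N$. For $k\geq1$, let $U_i(x)=e^{k(x\cdot v_i-1)}$ and
$$F_k(s,\xi)=\log\int_{\R^d}\exp\Big(\xi\cdot x-\frac{|x|^2}k-\sum_iU_i(e^{-sb_i}x)\Big)dx,\qquad H_k(s)=\min_\xi F_k(s,\xi).$$
The function $F_k$ is smooth. In the variable $\xi$ it is coercive and has positive definite Hessian. So $H_k$ is smooth. We claim that $H_k''\le0$. By rescaling the $v_i$ again, it suffices to check this at $s=0$.

Let $\mu=e^{-W}dx$ be the probability measure proportional to the integrand at $s=0$ and the minimizing $\xi$. Its barycenter is $o$, and $\nabla^2W=\frac2kI_d+\sum_i\nabla^2U_i$. Put
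$$w=\sum_ib_i\,x\cdot\nabla U_i,\qquad \mathcal Q=\sum_ib_i^2\int\big(x^\T\nabla^2U_i\,x+x\cdot\nabla U_i\big)d\mu.$$
At this point, $\partial_s^2F_k=\operatorname{Var}_\mu(w)-\mathcal Q$, the mixed derivative is $\operatorname{Cov}_\mu(w,x)$, and the Hessian in $\xi$ is the covariance matrix of $\mu$. Since $H_k''(0)$ is the Schur complement,
\begin{align}\label{second}
H_k''(0)=\min_{\ell\ \mathrm{affine}}\int(w-\ell)^2d\mu-\mathcal Q.
\end{align}
All polynomials in $x$ and the $U_i$ are $\mu$-integrable, and $\tau$ is bounded. So \eqref{stein} gives
$$\int x\cdot\nabla U_i\,d\mu=\int\tr(\tau\nabla^2U_i)\,d\mu.$$
Let $f=A(A-1)g$ with $g\in C_c^\infty$. By \eqref{div},
$$\int fw\,d\mu=\int Y\cdot\nabla w\,d\mu=\sum_ib_i\int\big(Y^\T\nabla^2U_i\,x+\tr(B\nabla^2U_i)\big)d\mu.$$
For a positive semidefinite matrix $H$, one has $\tr(BH)^2\le\tr(HB\tau^{-1}B)\tr(\tau H)$. The Cauchy-Schwarz inequality and Lemma \ref{tensor} now yield
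$$\Big(\int fw\,d\mu\Big)^2\le\mathcal Q\sum_i\int\big(Y^\T\nabla^2U_i\,Y+\tr(\nabla^2U_i\,B\tau^{-1}B)\big)d\mu\le\mathcal Q\int f^2d\mu.$$
By Lemma \ref{density}, the minimum in \eqref{second} is at most $\mathcal Q$. This proves the claim.

As $k\to\infty$, dominated convergence shows that $F_k(s,\xi)$ tends to the logarithm of the integral of $e^{\xi\cdot x}$ over $P(e^{sb_1},\dots,e^{sb_N})$. These functions are convex in $\xi$ and the limit is coercive, so the minima converge. This settles the bounded case.

In general, apply the bounded case to $P(a)\cap[-j,j]^d$. As $j\to\infty$, the integrals of $e^{\xi\cdot x}$ over these sets form an increasing sequence of continuous coercive functions of $\xi$. By compactness, their minima increase to $\vv(P(a))$.
\end{proof}

\section{Pointwise inequalities for the Orlicz projection bodies}\label{sec-pointwise}

In this section, we prove Theorem \ref{main}. We first consider a centered polytope
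$$K=\{y\in\R^n:y\cdot u_i\le1,\ i=1,\dots,N\},$$
with one vector $u_i$ for each facet. Let $\gamma_i=V_K(\{u_i/|u_i|\})$, so that $\sum_i\gamma_i=1$ and $\sum_i\gamma_iu_i=o$. For all real $a_i$, inequality \eqref{minkowski} gives
\begin{align}\label{wulff}
V_n\big(\{y:y\cdot u_i\le a_i\text{ for all }i\}\big)\le V_n(K)\Big(\sum_i\gamma_ia_i\Big)_+^n.
\end{align}
We shall combine this with a tangent argument: if $H$ is concave on $[0,1]$, $\widetilde H$ is smooth, $H\le\widetilde H$ and $H(0)=\widetilde H(0)$, then $H(1)-H(0)\le\widetilde H'(0)$.

\begin{proposition}\label{logmink}
Let $K,L\in\Ko$ with $K$ centered. Then
$$\frac1n\log\frac{\vv(L)}{V_n(K)}\le\int_{\sphere}\log\frac{h_L}{h_K}\,dV_K.$$
\end{proposition}
\begin{proof}
By approximation, let $K$ be a polytope as above, and put $a_i=h_L(u_i)$. By Proposition \ref{concavity},
$$H(s)=\log\vv\big(\{y:y\cdot u_i\le a_i^s\text{ for all }i\}\big)$$
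is concave. Also $H(0)=\log V_n(K)$ and $H(1)\geq\log\vv(L)$. By \eqref{wulff}, $H(s)\le H(0)+n\log\sum_i\gamma_ia_i^s$. The tangent argument gives the result.
\end{proof}

For centered $L$, this is the logarithmic Minkowski inequality mentioned in Section \ref{introduction}. For $L=K-x$, the right side is $-\int\psi(x\cdot u/h_K(u))\,dV_K(u)$, and one gets a bound for an Orlicz projection functional. That bound is not attained by a convex body. To obtain a sharp one, we pass to the cone over $K$.

\begin{theorem}\label{main}
Let $K\in\Ko$ be centered. Then
\begin{align}\label{main-1}
\int_{\sphere}\psi\Big(\frac{x\cdot u}{h_K(u)}\Big)dV_K(u)\le\beta_K(x)\qquad\text{for all }x\in\operatorname{int}K,
\end{align}
and $E_K\subseteq\Pi_2^*K$, that is,
\begin{align}\label{main-2}
\int_{\sphere}\Big(\frac{x\cdot u}{h_K(u)}\Big)^2dV_K(u)\le\frac{x^\T\Sigma_K^{-1}x}{n+2}\qquad\text{for all }x\in\R^n.
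\end{align}
In each of \eqref{main-1} and \eqref{main-2}, equality holds for all $x$ if and only if $K$ is a simplex.
\end{theorem}
\begin{proof}
Both sides of \eqref{main-1} are continuous in $K$, so we prove it for a centered polytope. Let $d=n+1$ and
$$P(a)=\{(y,r)\in\R^n\times\R:y\cdot u_i-r\le a_i\text{ for all }i\}.$$
Fix $x\in\operatorname{int}K$ and put $a_i=1-x\cdot u_i>0$. Then $P(a)$ is the translated cone
$$\{(\rho z-x,\rho-1):z\in K,\ \rho\geq0\}.$$
If $t-\xi\cdot z>0$ on $K$, then
$$\int_{P(a)}e^{\xi\cdot y-tr}dy\,dr=n!\,e^{t-\xi\cdot x}\int_K(t-\xi\cdot z)^{-d}dz,$$
and otherwise the integral is infinite. Write $\lambda=t-\xi\cdot x>0$ and $\xi=\lambda\eta$. The right side becomes
$$n!\,e^\lambda\lambda^{-d}\int_K\big(1-\eta\cdot(z-x)\big)^{-d}dz.$$
Minimizing over $\lambda$ and $\eta$, and using \eqref{projective}, one gets
\begin{align}\label{cone-v}
\vv(P(a))=n!\,(e/d)^d\,V_n(K)\,e^{-d\beta_K(x)},
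\end{align}
where
$$\beta_K(x)=-\min_\eta\Theta(x,\eta),\qquad
\Theta(x,\eta)=\frac1d\log\left(\frac1{V_n(K)}\int_K\big(1-\eta\cdot(z-x)\big)^{-d}dz\right).$$
The function $\Theta$ is convex in $\eta$ and smooth near $(o,o)$. Since $K$ is centered,
$$\Theta(x,\eta)=-\eta\cdot x+\frac{n+2}2\,\eta^\T\Sigma_K\eta+O\big(|x|^3+|\eta|^3\big).$$
By the implicit function theorem, the minimizing $\eta$ is $O(|x|)$ for small $x$. Therefore
\begin{align}\label{taylor}
\beta_K(x)=\frac{x^\T\Sigma_K^{-1}x}{2(n+2)}+O(|x|^3).
\end{align}
This expansion is valid for every centered convex body. In particular, $\beta_K(o)=0$.

Let $H(s)=\log\vv(P(a_1^s,\dots,a_N^s))$, which is concave by Proposition \ref{concavity}. By \eqref{cone-v},
$$e^{H(0)}=n!\,(e/d)^dV_n(K),\qquad H(1)-H(0)=-d\beta_K(x).$$
Using the weight $e^{-dr}$ in the definition of $\vv$, and applying \eqref{wulff} to each horizontal section, one gets
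$$e^{H(s)}\le V_n(K)\int_\R e^{-dr}\Big(r+\sum_i\gamma_ia_i^s\Big)_+^n\,dr
=e^{H(0)}\exp\Big(d\sum_i\gamma_i(a_i^s-1)\Big).$$
The tangent argument gives $-\beta_K(x)\le\sum_i\gamma_i\log(1-x\cdot u_i)$. As $\sum_i\gamma_iu_i=o$, this is \eqref{main-1}.

Now let $K$ be any centered convex body. Since $\psi(t)=t^2/2+O(t^3)$, comparing the second order terms in \eqref{main-1} and \eqref{taylor} proves \eqref{main-2}. It also shows that equality for all $x$ in \eqref{main-1} implies the same in \eqref{main-2}.

Suppose that $K$ is a simplex. Then $N=d$ and $\gamma_i=1/d$, and the functions $y\cdot u_i-r$ are linear coordinates on $\R^d$. Rescaling these coordinates gives $H(1)-H(0)=\sum_i\log a_i$. So equality holds in \eqref{main-1} for all $x$.

Conversely, suppose that equality holds in \eqref{main-2} for all $x$. Taking the trace against $\Sigma_K$, one gets
\begin{align}\label{trace}
\int_{\sphere}\frac{u^\T\Sigma_Ku}{h_K(u)^2}\,dV_K(u)=\frac n{n+2}.
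\end{align}
Fix $u\in\sphere$, let $Z$ be uniform in $K$, and let $g$ be the density of $1-Z\cdot u/h_K(u)$. This variable is nonnegative, has mean $1$, and its variance is the integrand in \eqref{trace}. Moreover, $g(0)=nV_K(\{u\})$. The function $g^{1/(n-1)}$ is continuous on its support, and concave there by the Brunn-Minkowski inequality. The density
$$g_0(t)=\frac n{n+1}\Big(1-\frac t{n+1}\Big)_+^{n-1}$$
has mean $1$ and variance $n/(n+2)$, and $g_0^{1/(n-1)}$ is convex on $[0,\infty)$. So $\{g>g_0\}$ is an interval. By Lemma \ref{crossing}, the integrand in \eqref{trace} is at most $n/(n+2)$, with equality only if $g=g_0$. Hence $V_K(\{u\})=1/(n+1)$ for $V_K$-almost every $u$. Thus $S_K$ consists of $n+1$ atoms, and $K$ is a simplex.
\end{proof}

The next corollary applies, for instance, to $\Phi=h_Q^p$ with $1\le p\le2$, where $Q$ is a convex body which contains $o$ and lies in the unit ball. This case corresponds to the $(L_p,Q)$-projection bodies of \cite{HLPRY2}.

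\begin{corollary}\label{higher-order}
Let $K\in\Ko$ be centered. Let $\Phi\in\mathcal C$ satisfy $\Phi(z)\le\omega(|z|^2)$, where $\omega$ is concave and strictly increasing on $[0,\infty)$ with $\omega(1)=1$. Then
\begin{align}\label{higher-1}
h_{\Pi_\Phi^mK}(\pmb x)^2\le\frac{\tr(\pmb x^\T\Sigma_K^{-1}\pmb x)}{n+2}\qquad\text{for all }\pmb x\in M_{n,m}(\R).
\end{align}
If $\Phi(z)=\omega(|z|^2)$, and $m\geq2$ or $n$ is odd, then every centered simplex gives equality for some $\pmb x\ne o$. In particular, for every convex body $K$ and every $\theta\in\sphere$,
\begin{align}\label{higher-2}
V_{n-1}(P_{\theta^\perp}K)\le\frac{n}{2\sqrt{n+2}}\,\big|\Sigma_K^{-1/2}\theta\big|\,V_n(K),
\end{align}
and the constant is attained when $n$ is odd.
\end{corollary}
\begin{proof}
Let $\pmb x\ne o$, and let $\lambda^2$ be the right side of \eqref{higher-1}. Apply Jensen's inequality, and then \eqref{main-2} to each column of $\pmb x$. This gives
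$$\int_{\sphere}\Phi\Big(\frac{u^\T\pmb x}{\lambda h_K(u)}\Big)dV_K(u)\le\omega\left(\int_{\sphere}\frac{|u^\T\pmb x|^2}{\lambda^2h_K(u)^2}\,dV_K(u)\right)\le1.$$
By \eqref{def-body}, this proves \eqref{higher-1}.

If $m\geq2$ or $n$ is odd, there are unit vectors $z_1,\dots,z_{n+1}\in M_{1,m}(\R)$ with sum $o$. For a centered simplex, every linear relation between the $u_i$ is a multiple of $\sum_iu_i=o$. So there is an $\pmb x$ with $u_i^\T\pmb x=z_i$ for all $i$. When $\Phi(z)=\omega(|z|^2)$, the left side of \eqref{higher-1} is then $1$. The right side is also $1$, by the equality in \eqref{main-2}.

Both sides of \eqref{higher-2} are translation invariant. For centered $K$ it is the case $m=1$, $\Phi(t)=|t|$ of \eqref{higher-1}, where $h_{\Pi_\Phi^1K}=2h_{\Pi K}/(nV_n(K))$.
\end{proof}

\section{Zhang projection inequalities when $\Phi(t)=|t|^p$}\label{sec-volume}

The inclusion in Theorem \ref{main} does not give the volume bounds of Theorem \ref{volume}, and we use a different argument. We allow the cone-volume measure to be replaced by any measure of the same mass, and show that the smallest resulting volume, suitably normalized, increases with $p\in[1,2]$.

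Let $d\geq2$, let $\Omega\subset\R^d$ be a compact set spanning $\R^d$, and let $\mathcal M$ be the set of Borel measures of mass $d$ on $\Omega$. For $c\in\mathcal M$ and $1\le p\le2$, put $W_{p,c}(y)=\int_\Omega|y\cdot v|^p\,dc(v)$ and
\begin{align}\label{def-L}
\Lambda(p,c)=\log\frac{V_d(\{W_{p,c}\le1\})}{V_d(B_p^d)}
=\log\int_{\R^d}e^{-W_{p,c}}dy-d\log\int_\R e^{-|t|^p}dt.
\end{align}
This is finite exactly when the support of $c$ spans $\R^d$. Let $\Lambda(p)=\inf_{c\in\mathcal M}\Lambda(p,c)$.

\begin{lemma}\label{endpoint}
Let $X$ be a random vector in $\R^d$ with a log-concave density and mean $o$. Suppose that $X\cdot v\le1$ for all $v\in\Omega$, almost surely. Then $\Lambda(1)\geq\Ent(X)-d$.
\end{lemma}
\begin{proof}
Let $c\in\mathcal M$ have spanning support, and put $\xi=\int v\,dc(v)$. Fix $\varepsilon>0$, let $N$ be large, and put $D=dN$. Let $A_N\subset\R^D$ be the compact convex set of all $(x_1,\dots,x_N)$ such that
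$$x_j\cdot v\le1\ \text{ for all }j\text{ and }v\in\Omega,\qquad\sum_jx_j\cdot\xi\geq-\varepsilon N,\qquad\sum_j|x_j|^2\le N(\E|X|^2+1).$$
Take $N$ independent copies of $X$. By the law of large numbers, with probability at least $1/2$ they form a point of $A_N$ at which their joint density is at most $e^{-N(\Ent(X)-\varepsilon)}$. Hence
$$V_D(A_N)\geq\tfrac12e^{N(\Ent(X)-\varepsilon)}.$$

Let $c_N$ be the sum of a copy of $c$ in each of the $N$ factors and a unit mass at $-(\xi,\dots,\xi)$. Its barycenter is $o$ and its support spans $\R^D$. By Minkowski's existence theorem, there is a convex body $L\subset\R^D$ with $\int g\,dS_L=\int g\,dc_N$ for every continuous, positively $1$-homogeneous $g$. By \eqref{minkowski},
$$V_D(L)^{D-1}V_D(A_N)\le(1+\varepsilon/d)^D\le e^{\varepsilon N}.$$
Also $2h_{\Pi L}(y_1,\dots,y_N)\geq\sum_jW_{1,c}(y_j)$. So \eqref{zhang} gives
$$\Big(\int_{\R^d}e^{-W_{1,c}}dy\Big)^N\geq\frac{D!}{2^D}\,V_D\big((\Pi L)^*\big)
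\geq\frac{D!}{(2D)^D}\binom{2D}{D}\frac{e^{N(\Ent(X)-2\varepsilon)}}2.$$
Take $N$th roots, and let $N\to\infty$ and then $\varepsilon\to0$. The result is $\int e^{-W_{1,c}}dy\geq(2/e)^de^{\Ent(X)}$.
\end{proof}

The next lemma strengthens Pr\'ekopa's theorem for subspaces of $L_p$.

\begin{lemma}\label{marginal}
Let $1<p\le2$, let $c\in\mathcal M$ have spanning support, and let $v\ne o$. Put
$$F(t)=\int_{\{y\cdot v=t\}}e^{-W_{p,c}(y)}dy.$$
Then $s\mapsto\log F(s^{1/p})$ is concave on $(0,\infty)$.
\end{lemma}
\begin{proof}
The conclusion is preserved under pointwise limits. So we may assume that $c=\sum_ic_i\delta_{v_i}$ is a finite sum with $c_i>0$, and we may replace $|t|^p$ by $\varphi(t)=(\varepsilon+t^2)^{p/2}$. Note that
\begin{align}\label{phi}
\varphi''(t)\geq(p-1)\,\varphi'(t)/t>0.
\end{align}
For positive numbers $\sigma_i$, let
$$q(\sigma)=\min\Big\{\sum_i\sigma_i(z\cdot v_i)^2:z\cdot v=1\Big\}.$$
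This function is concave, increasing and $1$-homogeneous.

By Bernstein's theorem, $e^{-c_i\varphi(t)}=\int e^{-\sigma t^2/2}d\pi_i(\sigma)$ for a finite measure $\pi_i$ on $(0,\infty)$. Fix $t>0$. Let $(Y,\sigma)$ be a random pair, with $Y$ in the hyperplane $\{y\cdot v=t\}$, whose law is proportional to
$$\exp\Big(-\frac12\sum_i\sigma_i(y\cdot v_i)^2\Big)dy\prod_id\pi_i(\sigma_i).$$
Write $Y_i=Y\cdot v_i$ and $w=-\log F$. For fixed $\sigma$, the Gaussian integral over the hyperplane depends on $t$ only through the factor $e^{-t^2q(\sigma)/2}$. Hence $w'(t)=t\,\E q(\sigma)$. Differentiating the mixture formula gives $\E(\sigma_i\,|\,Y)=c_i\varphi'(Y_i)/Y_i$. By Jensen's inequality and \eqref{phi},
$$(p-1)\frac{w'(t)}t\le(p-1)\,\E\,q\Big(\big(c_i\varphi'(Y_i)/Y_i\big)_i\Big)\le\E\,q\Big(\big(c_i\varphi''(Y_i)\big)_i\Big).$$
For $W(y)=\sum_ic_i\varphi(y\cdot v_i)$, the last expression is $\E\min_{z\cdot v=1}z^\T\nabla^2W(Y)z$. The Brascamp-Lieb inequality for marginals \cite[Theorem 4.2]{BL} states that this is at most $w''(t)$. Thus $tw''(t)\geq(p-1)w'(t)$, which means that $w(s^{1/p})$ is convex.
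\end{proof}

\begin{proposition}\label{monotone}
The function $\Lambda(p)$ is nondecreasing on $[1,2]$. Suppose that no two distinct points of $\Omega$ are linearly dependent, and that $\Lambda(p)=\Lambda(1)$ for some $p\in(1,2]$. Then $\Lambda(1)=-\log|\det(v_1,\dots,v_d)|$ for some $v_1,\dots,v_d\in\Omega$.
\end{proposition}
\begin{proof}
By Fatou's lemma, $\Lambda(p,c)$ is lower semicontinuous on the compact set $[1,2]\times\mathcal M$. For each $c$ with spanning support it is differentiable in $p$. Hence the infimum $\Lambda(p)$ is attained and is continuous in $p$.

Fix $p\in(1,2]$ and a minimizer $c$. Let $Y$ have density proportional to $e^{-W_{p,c}}$, and put $A_v=|Y\cdot v|^p$. Varying $c$ to $(1+\varepsilon f)c$, with $f$ bounded and $\int f\,dc=0$, shows that $\E A_v$ is constant for $c$-almost every $v$. By homogeneity, $\E W_{p,c}(Y)=d/p$, so the constant is $1/p$.

Let $A_0=|\zeta|^p$, where $\zeta$ has density proportional to $e^{-|t|^p}$ on $\R$. Then $\E A_0=1/p$. By Lemma \ref{marginal}, the density of $A_v$ divided by that of $A_0$ is log-concave. Lemma \ref{crossing} therefore applies, and differentiating \eqref{def-L} gives
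\begin{align}\label{derivative}
\partial_p\Lambda(p,c)=\frac1p\int_\Omega\big(\E A_0\log A_0-\E A_v\log A_v\big)\,dc(v)\geq0.
\end{align}
Since $\Lambda(p-h)\le\Lambda(p-h,c)$, one has
$$\liminf_{h\to0^+}\frac{\Lambda(p)-\Lambda(p-h)}h\geq\partial_p\Lambda(p,c)\geq0.$$
A continuous function with this property at every point of $(1,2]$ is nondecreasing.

Now assume that $\Lambda(p)=\Lambda(1)$, so that $\Lambda$ is constant on $[1,p]$. Decreasing $p$, we may take $1<p<2$. Equality holds in \eqref{derivative}. By Lemma \ref{crossing}, for $c$-almost every $v$ the function $F$ of Lemma \ref{marginal} is $F(0)e^{-|t|^p}$. Fix such a $v$, and choose $z$ with $z\cdot v=1$. Let $Y'$ have density proportional to $e^{-W_{p,c}}$ on $v^\perp$. Jensen's inequality and the symmetry of $Y'$ give
$$|t|^p=-\log\frac{F(t)}{F(0)}\le\int_\Omega\E\left(\frac{|(Y'+tz)\cdot v'|^p+|(Y'-tz)\cdot v'|^p}2-|Y'\cdot v'|^p\right)dc(v').$$
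Since $1<p<2$, the expression in parentheses lies between $0$ and $|tz\cdot v'|^p$. If $v'\ne v$, then $Y'\cdot v'\ne0$ almost surely, and the expression is $o(|t|^p)$ as $t\to0$. Dividing by $|t|^p$ and using dominated convergence, one gets $c(\{v\})\geq1$.

The measure $c$ has mass $d$ and spanning support. So it consists of $d$ unit masses at linearly independent points $v_1,\dots,v_d$, and $\Lambda(p,c)=-\log|\det(v_1,\dots,v_d)|$.
\end{proof}

\begin{theorem}\label{volume}
Let $1<p\le2$ and let $K\in\Ko$ be centered. Then
\begin{align}\label{volume-1}
\frac{V_{n+1}(\widehat\Pi_p^*K)}{V_n(K)}\geq\frac{V_{n+1}(\widehat\Pi_p^*\Delta)}{V_n(\Delta)}
=n!\,(n+1)^{(n+1)(\frac1p-1)}\,V_{n+1}(B_p^{n+1}),
\end{align}
with equality if and only if $K$ is a simplex. Moreover,
\begin{align}\label{volume-2}
\Gamma_p(K)\geq e^{-n}n^{n/p}V_n(B_p^n)\geq e^{-1/2}\,\Gamma_p(\Delta).
\end{align}
\end{theorem}
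\begin{proof}
Let $d=n+1$ and $\Omega=K^*\times\{1\}$. Let $c\in\mathcal M$ be $d$ times the image of $V_K$ under $u\mapsto(u/h_K(u),1)$. Then $\{W_{p,c}\le1\}=d^{-1/p}\,\widehat\Pi_p^*K$.

Let $(Z,\rho)$ be a random point of the cone $\{(y,r):r\geq0,\ y\in rK\}$ with density
$$\frac{d^de^{-dr}}{n!\,V_n(K)},$$
and put $X=(Z,1-\rho)$. One has $\E\rho=1$, and $\E Z=o$ because $K$ is centered. For $u\in K^*$, one has $X\cdot(u,1)=1-(\rho-Z\cdot u)\le1$. By Proposition \ref{monotone} and Lemma \ref{endpoint},
\begin{align}\label{chain}
\Lambda(p,c)\geq\Lambda(p)\geq\Lambda(1)\geq\Ent(X)-d=\log\frac{n!\,V_n(K)}{d^d}.
\end{align}
So the first quantity in \eqref{volume-1} is at least the last.

If $K$ is a simplex, then $c$ consists of unit masses at the $d$ points $(u_i,1)$. The functions $r-y\cdot u_i$ map the cone onto the positive orthant, and their sum is $(n+1)r$. Integrating $e^{-dr}$ over the cone shows that their determinant has absolute value $d^d/(n!\,V_n(K))$. Hence equality holds throughout \eqref{chain}, and \eqref{volume-1} is proved.

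Conversely, suppose that equality holds throughout \eqref{chain}. Proposition \ref{monotone} gives $v_1,\dots,v_d\in\Omega$ with $\Ent(X)+\log|\det(v_1,\dots,v_d)|=d$. So the nonnegative variables $1-X\cdot v_j$, each of mean $1$, have joint entropy $d$. This is the largest possible value, and it is attained only by independent exponential variables. The support of $X$ is therefore a translate of a simplicial cone, and $K$ is a simplex.

For \eqref{volume-2}, take $d=n$ and $\Omega=K^*$, and let $X$ be uniform in $K$. Let $c$ be $n$ times the image of $V_K$ under $u\mapsto u/h_K(u)$, so that $\{W_{p,c}\le1\}=n^{-1/p}\,\Pi_p^*K$. As in \eqref{chain}, one has $\Lambda(p,c)\geq\log V_n(K)-n$. This is the first inequality.

Since $\Gamma_p$ is invariant under invertible linear maps, we may take $\Delta$ to be regular and circumscribed about the unit ball. The corresponding measure $c$ is then isotropic on $\sphere$, and Ball's form of the Brascamp-Lieb inequality \cite{Ball} gives $\Lambda(p,c)\le0$. Thus $\Gamma_p(\Delta)\le n^{n/p}V_n(B_p^n)/V_n(\Delta)$. Finally, $n!\le e\,n^{n+1/2}e^{-n}$ yields
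$$V_n(\Delta)=\frac{n^{n/2}(n+1)^{(n+1)/2}}{n!}\geq e^{n-1}\Big(1+\frac1n\Big)^{(n+1)/2}\geq e^{n-1/2}.$$
This proves the second inequality in \eqref{volume-2}.
\end{proof}

\end{document}
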